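# The uniform mixing time of lamplighter chains, to first order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganapathy and Tetali found the order of the $L^2$ mixing time of the lamplighter walk over a regular graph whose maximal hitting time is linear in the number of vertices. We remove both hypotheses and find the leading constant. For every lazy reversible base chain, the $L^\infty$ mixing time and twice the $L^2$ mixing time equal $T+O(h^{1/5}T^{4/5})$. Here $h$ is the maximal hitting time, and $T$ is an explicit packing parameter built from Dirichlet eigenvalues. For every regular graph on $n$ vertices, $h=o(T)$ and $T\asymp t_{\rm cov}+n\,t_{\rm rel}$. We locate the cutoff on all vertex-transitive graphs, including the hypercube, where Peres and Revelle left its location open.

## 1. Introduction

### 1.1 Setting

Let $(X_t)$ be an irreducible, aperiodic, reversible Markov chain on a set $V$ of size $n\ge2$, with kernel $P$ and stationary law $\pi$. It is *lazy* if $P(x,x)\ge1/2$ for all $x$. Let $\gamma$ be the smallest nonzero eigenvalue of $I-P$, and put $t_{\rm rel}=1/\gamma$. Define

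$$\sigma_A=\min\{t\ge0:X_t\in A\},\qquad h=\max_{x,y}\mathbb E_x\sigma_y,\qquad U_t=V\setminus\{X_0,\dots,X_t\}.$$

Let $t_{\rm cov}$ be the expected cover time from the worst starting point.

Fix an integer $q\ge2$ and place a lamp with $q$ states at each point of $V$. The classical case is $q=2$. In one step the *lamplighter chain* $P^\diamond$ randomizes the current lamp, moves according to $P$, and randomizes the lamp at its new position. It is reversible with respect to $\pi^\diamond(\xi,x)=q^{-n}\pi(x)$. For $r\in\{2,\infty\}$ and $0<\varepsilon<1$, let

$$d_r(t)=\max_a\left\|\frac{(P^\diamond)^t(a,\cdot)}{\pi^\diamond(\cdot)}-1\right\|_{L^r(\pi^\diamond)},\qquad \tau_r(\varepsilon)=\min\{t:d_r(t)\le\varepsilon\}.$$

We write $t_{\rm unif}(\varepsilon)$ for the $L^\infty$ mixing time of the base chain $P$.

### 1.2 Previous results

The following results concern $q=2$.

* **Peres and Revelle [9]** related $\tau_\infty$ to $\mathbb E\,2^{|U_t|}$. For regular graphs with $h\le\kappa n$, they bounded $\tau_\infty$ between constant multiples of $n(t_{\rm rel}+\log n)$ and $n(t_{\rm mix}+\log n)$, where $t_{\rm mix}$ is the total variation mixing time. They found the order $L^{d+2}$ on $\mathbb Z_L^d$, and the leading constant for complete graphs and cycles. They also proved that a sharp threshold exists on vertex-transitive graphs, and noted that its location is unknown for the hypercube.
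* **Ganapathy and Tetali [2]** proved the matching upper bound $\tau_2\le c(\kappa)\,n(T_{\rm rel}+\log n)$ for regular graphs with $h\le\kappa n$. Here $T_{\rm rel}\ge t_{\rm rel}$ is the absolute relaxation time, which equals $t_{\rm rel}$ for lazy chains.
* **Komjáthy, Miller and Peres [4]** obtained the order $n(t_{\rm rel}+\log n)$ for vertex-transitive graphs with $h=O(n)$, under further assumptions on the Green function. This covers the hypercube, and tori uniformly in the dimension $d\ge3$.
* **Abakumov et al. [1]** estimated the logarithmic Sobolev constant of a continuous-time lamplighter chain, with no hitting time hypothesis. That constant determines the uniform mixing time only up to a factor of order $\log n$.

To my knowledge, the order of $\tau_2$ and $\tau_\infty$ was not known for general regular graphs. Nor was the leading constant known for the hypercube or for tori of dimension at least two.

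### 1.3 New results

Write $\mathcal E(f,g)=\langle f,(I-P)g\rangle_\pi$ and $\mathcal E(f)=\mathcal E(f,f)$. For $\emptyset\ne A\subsetneq V$, let

$$\lambda(A)=\min\{\mathcal E(f): f|_A=0,\ \pi(f^2)=1\}.$$

All maxima and sums over sets below run over nonempty proper subsets of $V$. Define

$$\boxed{\;T=\max_{m\ge1}\ \max_{A_1,\dots,A_m\text{ disjoint}}\ \min_{1\le j\le m}\frac{\log m+|A_j|\log q}{\lambda(A_j)}\;}\qquad K=\max_A\frac{|A|}{\lambda(A)}.$$

The letter $C$ denotes absolute constants, and subscripts indicate dependence on parameters.

**Theorem 1.** For every $P$, $q$ and $\varepsilon$,

$$T-C\big(\sqrt{hT}+n\log q\big)\ \le\ \tau_\infty(\varepsilon)\ \le\ T+Ch^{1/5}T^{4/5}+h\log\frac4\varepsilon+2t_{\rm unif}(\varepsilon/8).$$

If $P$ is lazy, then $\tau_2(\varepsilon)\asymp_{q,\varepsilon}\tau_\infty(\varepsilon)\asymp_{q,\varepsilon}T$, and

$$|\tau_\infty(\varepsilon)-T|+|2\tau_2(\varepsilon)-T|\le C_{q,\varepsilon}\,h^{1/5}T^{4/5}.$$

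**Theorem 2.** Fix $q$.

(a) For every $P$, we have $T\asymp_q t_{\rm cov}+K$.

(b) Along any sequence of chains with $h=o(T)$,
$$(1-o(1))\max\{t_{\rm cov},K\log q\}\le T\le(1+o(1))(t_{\rm cov}+K\log q).$$

(c) If the permutations of $V$ preserving $P$ act transitively, then $0\le M-T\le2\sqrt{hK}$, where
$$M=\max_A\frac{\log n+|A|\log q}{\lambda(A)}.$$

Each bound in (b) is attained by an example with $t_{\rm cov}\asymp K$; see Section 6.4.

**Corollary 3.** Fix $q$, $\varepsilon$ and $\beta$. Consider lazy simple random walk on a connected graph whose average degree is at most $\beta$ times its minimum degree. This includes all regular graphs ($\beta=1$) and all planar graphs ($\beta=6$). Then:

(a) $\tau_2(\varepsilon)\asymp\tau_\infty(\varepsilon)\asymp t_{\rm cov}+n\,t_{\rm rel}$.

(b) Both $\tau_\infty(\varepsilon)$ and $2\tau_2(\varepsilon)$ equal $\big(1+O((\log n)^{-1/10})\big)T$. For vertex-transitive graphs, $T$ may be replaced by $M$.

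(c) If $t_{\rm rel}/\log^2n\to\infty$, then $\tau_\infty(\varepsilon)\sim K\log q$.

In the setting of [2], the unspecified constant becomes explicit.

**Corollary 4.** Let $q=2$. For aperiodic simple random walk, lazy or not, on regular graphs with $h\le\kappa n$ and $n\to\infty$,
$$\tau_2(\varepsilon)\le\big(\tfrac12+o(1)\big)\,n\,(T_{\rm rel}\log2+\kappa\log n).$$

**Corollary 5.** Fix $q$ and $\varepsilon$, and consider lazy simple random walk.

(a) On the hypercube $\{0,1\}^d$, as $d\to\infty$,
$$\tau_\infty(\varepsilon)\sim2\tau_2(\varepsilon)\sim d\,2^d\log\max\{q,4\}.$$

(b) On $\mathbb Z_L^d$, with $d\ge2$ fixed and $L\to\infty$,
$$\tau_\infty(\varepsilon)\sim2\tau_2(\varepsilon)\sim4d\,k_d\,L^{d+2}\log q,\qquad k_d=\sup_F\frac{|\{F=0\}|\int F^2}{\int|\nabla F|^2}.$$
The supremum is over nonconstant Lipschitz functions on $(\mathbb R/\mathbb Z)^d$, and $\frac4{27\pi^2}\le k_d\le\frac1{4\pi^2}$.

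**Method.** The reduction to $\mathbb E\,q^{|U_t|}$ is due to Peres and Revelle. We expand this moment over the sets that the walk avoids. We then count those sets using short "fingerprints" and "containers", an idea going back to Kleitman and Winston [3]. The main new step is an algorithm, driven by equilibrium potentials, that splits a set into clusters with almost additive capacities. Only one point of each cluster is expensive to encode.

## 2. Preliminaries

The facts in this section are standard or immediate. Put $h_x=\mathbb E_\pi\sigma_x$.

Let $P_A$ be the restriction of $P$ to $V\setminus A$. By Perron–Frobenius, its norm on $L^2(\pi)$ is $1-\lambda(A)$. There is a corresponding eigenfunction $\varphi_A\ge0$, which we extend by zero on $A$ and normalize by $\pi(\varphi_A^2)=1$. In particular $0<\lambda(A)\le1$.

**Lemma 6.**

1. $\mathbb P_\pi(\sigma_A>t)\le(1-\lambda(A))^t\le\max_x\mathbb P_x(\sigma_A>t)$. Hence $1/\lambda(A)\le h$.
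2. If $\lambda(A)\le\gamma/2$ and $t$ is even, then $\mathbb P_\pi(\sigma_A>t)\ge\frac12(1-\lambda(A))^t$.
3. $t_{\rm rel}\le h$, and $n\,t_{\rm rel}/2\le K\le t_{\rm rel}/\pi_{\min}$.
4. The function $w_x(y)=\mathbb E_y\sigma_x$ satisfies $\mathcal E(w_x)=h_x$. For every $f$, we have $(f(x)-\pi f)^2\le h_x\mathcal E(f)$. Moreover $h_x\le1/\lambda(\{x\})\le h_x+t_{\rm rel}$.
5. $n/2\le h\le2K\le3T$, and $t_{\rm rel}\log n\le\sqrt{2hK}$.

*Proof.* (1) We have $\mathbb P_\pi(\sigma_A>t)=\langle1,P_A^t1\rangle_\pi$, which gives the first inequality. For the second, evaluate $P_A^t\varphi_A$ at a maximum point of $\varphi_A$. Summing over $t$ gives $1/\lambda(A)\le h$.

(2) For even $t$, the spectral theorem gives $\langle1,P_A^t1\rangle_\pi\ge(\pi\varphi_A)^2(1-\lambda(A))^t$. Also $(\pi\varphi_A)^2=1-\operatorname{Var}_\pi\varphi_A\ge1-\lambda(A)/\gamma$.

(3) Take $\psi\neq0$ with $(I-P)\psi=\gamma\psi$, with sign chosen so that $A=\{\psi\le0\}$ has at least $n/2$ points. Since $\mathcal E(\psi_+)\le\mathcal E(\psi_+,\psi)=\gamma\,\pi(\psi_+^2)$, we get $\lambda(A)\le\gamma$. This proves the first two inequalities. For an arbitrary $A$, Cauchy–Schwarz gives $(\pi\varphi_A)^2\le1-\pi(A)$. Hence $\lambda(A)\ge\gamma\pi(A)$, which proves the third.

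(4) We have $(I-P)w_x=1-\mathbf 1_x/\pi(x)$, so $\mathcal E(f,w_x)=\pi f-f(x)$. Taking $f=w_x$ gives $\mathcal E(w_x)=h_x$, and Cauchy–Schwarz gives the second claim. If $f(x)=0$, then
$$\pi(f^2)=(\pi f)^2+\operatorname{Var}_\pi f\le(h_x+t_{\rm rel})\mathcal E(f).$$
Summing the first inequality of (1) over $t$ gives $h_x\le1/\lambda(\{x\})$.

(5) The mean return time formula gives $n\le1/\pi_{\min}\le1+h\le2h$. By (4), $w_x(y)\le h_x+\sqrt{h_xh_y}\le2K$. Taking $m=1$ in the definition of $T$ gives $K\log q\le T$, so $2K\le3T$. Finally, $t_{\rm rel}\log n\le\sqrt{t_{\rm rel}\cdot n\,t_{\rm rel}}\le\sqrt{2hK}$ by (3). ∎

**Lemma 7.** Suppose that $v\ge a$ on a nonempty set $\Gamma$ and that $\pi v\le b<a$. Then $\Gamma\ne V$ and $\lambda(\Gamma)\le\mathcal E(v)/(a-b)^2$.

*Proof.* The function $f=(a-v)_+$ vanishes on $\Gamma$. It satisfies $\mathcal E(f)\le\mathcal E(v)$ and $\pi(f^2)^{1/2}\ge\pi f\ge a-b$. ∎

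## 3. Counting avoided sets

Define
$$Z(t)=\sum_A(q-1)^{|A|}e^{-t\lambda(A)}.$$
The binomial theorem and Lemma 6(1) give, for integers $t\ge0$,
$$\mathbb E_\pi q^{|U_t|}-1=\sum_A(q-1)^{|A|}\,\mathbb P_\pi(\sigma_A>t)\le Z(t).\tag{1}$$

**Proposition 8.** If $0<\eta\le10^{-3}$ and $S\ge\max\{T,\eta^{-5}h\}$, then $Z((1+15\eta)S)\le1$.

The proof occupies Sections 3.1–3.4. Throughout, set
$$t=(1+15\eta)S,\qquad p=\eta^4,\qquad H=2\eta^4S.$$
Since $16\eta\log(1/\eta)\le1$,
$$\frac H{\eta^2}\log\frac1p\le\frac{\eta S}2.\tag{2}$$
Since $S\ge T$, any disjoint sets $A_1,\dots,A_m$ satisfy
$$\max_j\big(S\lambda(A_j)-|A_j|\log q\big)\ge\log m.\tag{3}$$
In particular, every $A$ satisfies
$$|A|\log q\le S\lambda(A),\qquad |A|\le\tfrac32S\lambda(A).\tag{4}$$

Call $A$ *small* if $\lambda(A)\le\eta^2\gamma/4$, and *large* otherwise. We show that each class contributes at most $1/2$ to $Z(t)$.

### 3.1 Weights

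We first turn the packing condition (3) into a weight on points.

**Lemma 9.** There is a function $\rho:V\to(0,\infty)$ with $\sum_x\rho(x)\le2\eta^{-2}$ such that every $\emptyset\ne\Gamma\subsetneq V$ satisfies
$$b(\Gamma):=q^{|\Gamma|}e^{-(1+2\eta)S\lambda(\Gamma)}\le\max_{x\in\Gamma}\rho(x).$$

*Proof.* Build a partition $D_1,D_2,\dots$ of $V$ greedily. Let $D_i$ maximize $b$ among the nonempty proper subsets of $V$ disjoint from $D_1,\dots,D_{i-1}$. Put $\rho=b(D_i)$ on $D_i$.

If $D_i$ is the first part meeting $\Gamma$, then $\Gamma$ was a candidate at step $i$. Hence $b(\Gamma)\le b(D_i)\le\max_\Gamma\rho$.

Put $y_i=S\lambda(D_i)$ and $a_i=y_i-|D_i|\log q\le y_i$. By (4),
$$|D_i|\,b(D_i)=|D_i|e^{-a_i-2\eta y_i}\le\tfrac32y_ie^{-\eta y_i}\,e^{-(1+\eta)a_i}\le\eta^{-1}e^{-(1+\eta)a_i}.$$
By (3), the $m$-th smallest of the $a_i$ is at least $\log m$. Therefore $\sum_x\rho(x)\le\eta^{-1}\sum_{m\ge1}m^{-1-\eta}\le2\eta^{-2}$. ∎

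### 3.2 Capacity

Introduce the inner product
$$\langle f,g\rangle_*=\mathcal E(f,g)+\eta\gamma\,\pi(fg).$$
Lemma 6(4) gives $|v(x)|\le\sqrt{h\mathcal E(v)}+\sqrt{\pi(v^2)}$. By Cauchy–Schwarz and $t_{\rm rel}\le h\le\eta^5S$,
$$v(x)^2\le(h+t_{\rm rel}/\eta)\|v\|_*^2\le H\|v\|_*^2.\tag{5}$$

For $B\subseteq V$, define
$$u_B(x)=\mathbb E_x(1+\eta\gamma)^{-\sigma_B},\qquad\operatorname{cap}(B)=\|u_B\|_*^2,$$
with $u_\emptyset=0$. The function $u_B$ equals $1$ on $B$ and increases pointwise with $B$. Off $B$ it satisfies $(I-P+\eta\gamma)u_B=0$, so it is $*$-orthogonal to every function vanishing on $B$.

It follows that $u_B$ minimizes $\|\cdot\|_*$ among functions equal to $1$ on $B$. Applying the orthogonality to $u_{B'}-u_B$ and to $1-u_B$ gives
$$\|u_{B'}-u_B\|_*^2=\operatorname{cap}(B')-\operatorname{cap}(B)\quad(B\subseteq B'),\qquad\operatorname{cap}(B)=\eta\gamma\,\pi u_B.\tag{6}$$

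Since $0\le\pi\varphi_A\le1$,
$$\pi\big((1-\varphi_A)^2\big)=2-2\pi\varphi_A\le2\operatorname{Var}_\pi\varphi_A\le2\lambda(A)/\gamma.$$
Consequently
$$\operatorname{cap}(A)\le\|1-\varphi_A\|_*^2\le(1+2\eta)\lambda(A).\tag{7}$$

### 3.3 Small sets

Fix a total order on $V$ along which $\rho$ is nonincreasing. Given a small set $A$, start with $B'=\emptyset$ and repeat the following rule.

1. If some $x\in A$ has $\eta\le u_{B'}(x)<1-\eta$, add the first such point to $B'$ and call it *ordinary*.
2. Otherwise, if some $x\in A$ has $u_{B'}(x)<\eta$, add the first such point to $B'$ and call it a *root*.
3. Otherwise, stop.

No point is added twice, so the algorithm stops. The *fingerprint* $F$ of $A$ is the sequence of added points, together with their labels.

The fingerprint determines the following objects:

* the final set $B$, its size $k$, and its capacity $c=\operatorname{cap}(B)$;
* the roots $x_1,\dots,x_m$ in order of appearance, where $m\ge1$;
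* the sets $\emptyset=B_0\subset B_1\subset\dots\subset B_m=B$, where $B_{j-1}$ is the value of $B'$ just before $x_j$ is added;
* the set $N=\{u_B\ge\eta\}$, which contains $B$;
* the *containers*
$$\Gamma_j=\{x\in V:\ u_{B_{j-1}}(x)<\eta,\ \ u_{B_j}(x)\ge1-\eta,\ \ \rho(x)\le\rho(x_j)\}.$$

Since $B\subseteq A$ and $A$ is small, (6) and (7) give
$$c\le(1+2\eta)\lambda(A),\qquad\pi u_B\le\eta/2.\tag{8}$$

**Step 1: the containers cover $A$.** Let $x\in A$. Rule 1 does not apply at any of the sets $B_j$. So for each $j$, either $u_{B_j}(x)<\eta$ or $u_{B_j}(x)\ge1-\eta$. The first alternative holds for $j=0$, and the second for $j=m$.

Let $j$ be the first index at which the second alternative holds. Then $x$ was eligible when $x_j$ was chosen, so $\rho(x)\le\rho(x_j)$. Thus $x\in\Gamma_j$.

**Step 2: the total weight of one fingerprint.** Let $\Delta_j=\operatorname{cap}(B_j)-\operatorname{cap}(B_{j-1})$, so that $\sum_j\Delta_j=c$. The function $v=u_{B_j}-u_{B_{j-1}}$ is at least $1-2\eta$ on $\Gamma_j$. By (6) and (8), it satisfies $\mathcal E(v)\le\Delta_j$ and $\pi v\le\eta$. Also $x_j\in\Gamma_j$. Lemma 7 therefore gives
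$$\lambda(\Gamma_j)\le\Delta_j/(1-3\eta)^2.$$
The maximum of $\rho$ on $\Gamma_j$ is $\rho(x_j)$, so Lemma 9 yields
$$q^{|\Gamma_j|}\le\rho(x_j)\,e^{(1+10\eta)S\Delta_j}.$$

By (8), every small $A$ with fingerprint $F$ has $t\lambda(A)\ge(1+12\eta)Sc$. Using Step 1 and the binomial theorem,
$$\sum_{\substack{A\text{ small, with}\\\text{fingerprint }F}}(q-1)^{|A|}e^{-t\lambda(A)}\le q^{\sum_j|\Gamma_j|}e^{-(1+12\eta)Sc}\le e^{-2\eta Sc}\prod_{j=1}^m\rho(x_j).\tag{9}$$

**Step 3: bounds on $k$ and $|N|$.** When a point is added, the potential at that point rises by more than $\eta$. By (5) and (6), the capacity rises by at least $\eta^2/H$. Hence $k\le Hc/\eta^2$, and (2) gives $p^k\ge e^{-\eta Sc}$.

Lemma 7 and (8) give $\lambda(N)\le4c/\eta^2$, so $|N|\le6Sc/\eta^2$ by (4). Thus
$$(1-p)^{|N|}\ge e^{-2p|N|}\ge e^{-12\eta^2Sc}\ge e^{-\eta Sc}.$$
Together these give
$$e^{-2\eta Sc}\le p^k(1-p)^{|N|}.\tag{10}$$

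**Step 4: summing over fingerprints with given roots.** Fix a sequence $(x_1,\dots,x_m)$ and put $R=\{x_1,\dots,x_m\}$. We claim that
$$\sum_{F\text{ with roots }(x_1,\dots,x_m)}p^{k-m}(1-p)^{|N|}\le1,\tag{11}$$
where $k$ and $N$ depend on $F$.

Let $W\subseteq V$ contain each point independently with probability $p$. The event
$$E_F=\{W\cap(N\setminus R)=B\setminus R\}$$
has probability $p^{k-m}(1-p)^{|N|-k}$. So it suffices to show that these events are disjoint.

Consider the following decoder, which uses only $W$ and the root sequence. Start with $B'=\emptyset$. If some $x\in W\setminus R$ has $\eta\le u_{B'}(x)<1-\eta$, add the first such point as an ordinary point. Otherwise add the next root, or stop if none remains. Repeat.

We check that on $E_F$ the decoder outputs $F$. Let $A$ have fingerprint $F$, and suppose that the decoder has reproduced an initial segment of $F$, with point set $B'$. Since $u_{B'}\le u_B$, each of its ordinary candidates lies in $W\cap(N\setminus R)=B\setminus R\subseteq A$. Each is therefore also a candidate for rule 1 on input $A$. There are two cases.

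* The next point of $F$ is ordinary. It is then the first candidate in $A$, and it belongs to $B\setminus R\subseteq W\setminus R$. So the decoder chooses it.
* The next point of $F$ is a root, or $F$ has ended. Rule 1 then has no candidate in $A$, so the decoder has no ordinary candidate. It adds the next root or stops, as required.

Hence the events $E_F$ are disjoint, which proves (11).

By (9), (10), (11) and Lemma 9, the small sets contribute at most
$$\sum_{m\ge1}\Big(p\sum_x\rho(x)\Big)^m\le\sum_{m\ge1}(2\eta^2)^m\le\frac12.$$

### 3.4 Large sets

Let $A$ be large, and write $\lambda=\lambda(A)$. By Lemma 6,
$$n\le2K\gamma\le3S\gamma\le12S\lambda/\eta^2.\tag{12}$$

Let $g_x$ represent evaluation at $x$, so that $\langle v,g_x\rangle_*=v(x)$. By (5), $\|g_x\|_*^2\le H$.

We approximate $u=1-\varphi_A$ by an iteration of the familiar perceptron type. Start with $v=0$. While some $x$ has $|u(x)-v(x)|>\eta$, add $\pm(\eta/H)g_x$ to $v$, using the sign of $u(x)-v(x)$. Each step lowers $\|u-v\|_*^2$ by at least $2\eta^2/H-\eta^2/H=\eta^2/H$.

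By (7), $\|u\|_*^2\le2\lambda$. So the iteration ends at a function
$$v_z=\frac\eta H\sum_xz_xg_x,\qquad\text{with}\quad z\in\mathbb Z^V,\quad\|z\|_1\le\frac{2H\lambda}{\eta^2},\quad\|u-v_z\|_\infty\le\eta.$$
Assign one such vector $z$ to $A$. The container $\Gamma_z=\{v_z\ge1-\eta\}$ depends only on $z$, and
$$A\subseteq\Gamma_z\subseteq\{\varphi_A\le2\eta\}.$$

The function $(\varphi_A-2\eta)_+$ vanishes on $\Gamma_z$. Its energy is at most $\lambda$, and its $L^2(\pi)$ norm is at least $1-2\eta$. Hence $\lambda(\Gamma_z)\le(1+5\eta)\lambda$.

Using (4), (2), (12) and $\lambda\ge1/h$, in that order, we obtain
$$q^{-|\Gamma_z|}\ge e^{-(1+5\eta)S\lambda},\qquad p^{\|z\|_1}\ge e^{-\eta S\lambda},\qquad e^{-3pn}\ge e^{-\eta S\lambda},\qquad\tfrac12\ge e^{-\eta S\lambda}.$$
Multiplying these gives
$$e^{-t\lambda}\le\tfrac12\,q^{-|\Gamma_z|}\,p^{\|z\|_1}e^{-3pn}.$$

For fixed $z$, the sum of $(q-1)^{|A|}$ over $A\subseteq\Gamma_z$ is at most $q^{|\Gamma_z|}$. So the large sets contribute at most
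$$\frac12e^{-3pn}\sum_{z\in\mathbb Z^V}p^{\|z\|_1}=\frac12e^{-3pn}\Big(\frac{1+p}{1-p}\Big)^n\le\frac12.$$
This proves Proposition 8. ∎

### 3.5 The exponential moment

Apply Proposition 8 with $\eta=\min\{10^{-3},(h/T)^{1/5}\}$ and $S=\eta^{-5}h$. If $\eta=(h/T)^{1/5}$, then $S=T$. Otherwise $S=10^{15}h\le Ch^{1/5}T^{4/5}$, because $h\le3T$. In both cases $Z(t_*)\le1$ for
$$t_*=T+Ch^{1/5}T^{4/5}.$$
Every $\lambda(A)$ is at least $1/h$. So (1) gives, for all integers $t\ge t_*$,
$$\mathbb P_\pi(U_t\ne\emptyset)\le\mathbb E_\pi q^{|U_t|}-1\le e^{-(t-t_*)/h}.\tag{13}$$

## 4. Proof of Theorem 1

Given the base path up to a time $\ell\ge1$, the visited lamps are independent and uniform, and the other lamps are unchanged. Therefore
$$\frac{(P^\diamond)^\ell((\xi,x),(\zeta,y))}{\pi^\diamond(\zeta,y)}=\frac1{\pi(y)}\,\mathbb E_x\Big[q^{|U_\ell|}\,\mathbf 1\{\xi=\zeta\text{ on }U_\ell,\ X_\ell=y\}\Big].\tag{14}$$

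**Upper bound.** Put $s=t_{\rm unif}(\varepsilon/8)$, $t=\lceil t_*+h\log(4/\varepsilon)\rceil$ and $\ell=t+2s$. The set $U_\ell$ is contained in the set of points missed during $[s,s+t]$. Apply the Markov property at times $s$ and $s+t$. By (13), the right side of (14) is at most
$$(1+\varepsilon/8)^2\,\mathbb E_\pi q^{|U_t|}\le(1+\varepsilon/8)^2(1+\varepsilon/4)\le1+\varepsilon.$$
It is also at least $(1-\varepsilon/8)^2\,\mathbb P_\pi(U_t=\emptyset)\ge1-\varepsilon$. Hence $\tau_\infty(\varepsilon)\le\ell$.

**Lower bound.** The distance $d_\infty$ is nonincreasing, and $\tau_\infty(\varepsilon)\ge1$. Take $\zeta=\xi$ in (14) and average over $y$ with respect to $\pi$. This gives
$$\mathbb E_xq^{|U_t|}\le1+\varepsilon\qquad\text{for all }x\text{ and all }t\ge\tau_\infty(\varepsilon).\tag{15}$$

Let $t$ be the even element of $\{\tau_\infty(\varepsilon),\tau_\infty(\varepsilon)+1\}$. Let $A_1,\dots,A_m$ attain $T$, and put $\lambda_j=\lambda(A_j)$. Since the sets are disjoint,
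$$q^{|U_t|}-1\ge\sum_j(q^{|A_j|}-1)\mathbf 1\{\sigma_{A_j}>t\}\ge\frac12\sum_jq^{|A_j|}\mathbf 1\{\sigma_{A_j}>t\}.\tag{16}$$

For $a\ge0$ we have the implication
$$e^a(1-\lambda_j)^t\le4\quad\Longrightarrow\quad t\ge a/\lambda_j-a-2h.\tag{17}$$
This is trivial if $\lambda_j=1$. Otherwise it follows from $-\log(1-\lambda_j)\le\lambda_j/(1-\lambda_j)$ and $1/\lambda_j\le h$.

Suppose first that $\lambda_j\le\gamma/2$ for all $j$. Then (15), (16) and Lemma 6(2) give $\sum_jq^{|A_j|}(1-\lambda_j)^t\le4$. So for some $j$, (17) applies with $a=\log m+|A_j|\log q$. It yields
$$t\ge T-2n\log q-2h.$$

Suppose instead that $\lambda_j>\gamma/2$ for some $j$. Then (15), (16) and Lemma 6(1) give $q^{|A_j|}(1-\lambda_j)^t\le2$. Since $(\log m)/\lambda_j\le2t_{\rm rel}\log n$, (17) yields
$$t\ge T-2t_{\rm rel}\log n-n\log q-2h.$$

In both cases Lemma 6(5) gives the stated lower bound.

**Lazy chains.** If $P$ is lazy, the matrix $\big(P^t(x,y)/\pi(y)-1\big)_{x,y}$ is positive semidefinite. Its largest absolute entry therefore lies on the diagonal. The diagonal entries are nonincreasing in $t$, and by [5, Proposition 10.26],
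$$\sum_{t\ge0}\Big(\frac{P^t(x,x)}{\pi(x)}-1\Big)=h_x.\tag{18}$$
Hence $t_{\rm unif}(\delta)\le\lceil h/\delta\rceil$. Together with $n/2\le h\le3T$, this gives
$$|\tau_\infty(\varepsilon)-T|\le C_{q,\varepsilon}h^{1/5}T^{4/5}.$$
In particular, $\tau_\infty(\varepsilon)\le C_{q,\varepsilon}T$.

By (15), from any starting point the chain covers $V$ in $\tau_\infty(\varepsilon)$ steps with probability at least $1-\varepsilon$. Thus $h\le t_{\rm cov}\le\tau_\infty(\varepsilon)/(1-\varepsilon)$. Young's inequality gives $T\le\tau_\infty(\varepsilon)+T/2+C_{q,\varepsilon}h$, so $T\le C_{q,\varepsilon}\tau_\infty(\varepsilon)$.

Finally, reversibility gives $d_\infty(2t)=d_2(t)^2$ (see [5, Chapter 4]). Hence
$$\tau_2(\varepsilon)=\lceil\tau_\infty(\varepsilon^2)/2\rceil,\tag{19}$$
and the claims about $\tau_2$ follow. ∎

## 5. Proof of Theorem 2

**Lower bounds on $T$.** We already have $K\log q\le T$. From any starting point, wait until the chain hits an independent $\pi$-distributed target, and then cover $V$. By (13),
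$$t_{\rm cov}\le h+\sum_{t\ge0}\mathbb P_\pi(U_t\ne\emptyset)\le T+Ch^{1/5}T^{4/5}.$$
This proves the lower bounds on $T$ in (a) and (b).

**Upper bounds on $T$.** We use Matthews' bound ([6]; see [5, Chapter 11]): if $\mathbb E_y\sigma_x\ge a$ for all distinct $x,y$ in a set $W$, then $t_{\rm cov}\ge a\log|W|$.

Let $A_1,\dots,A_m$ attain $T$. Choose $x_j\in A_j$ and put $b=\min_jh_{x_j}$. For every $j$,
$$\frac{\log m}{\lambda(\{x_j\})}\ge\frac{\log m}{\lambda(A_j)}\ge T-K\log q.$$
By parts (4) and (5) of Lemma 6,
$$b\log m\ge T-K\log q-\sqrt{2hK}.\tag{20}$$

Fix $\delta\in(0,1)$ and let $N_j=\{y:\mathbb E_y\sigma_{x_j}\le(1-\delta)h_{x_j}\}$. Lemma 7, applied to $v=-w_{x_j}/h_{x_j}$, gives $\lambda(N_j)\le1/(\delta^2b)$. Hence $|N_j|\le D:=K/(\delta^2b)$.

Join distinct points $x_i,x_j$ whenever $x_i\in N_j$ or $x_j\in N_i$. This graph has average degree at most $2D$. By Turán's theorem it has an independent set of size at least $m/(1+2D)$. Matthews' bound and the inequality $\log(1+x)\le\sqrt x$ now give
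$$\frac{t_{\rm cov}}{1-\delta}\ge b\log m-b\log(1+2D)\ge b\log m-\frac{\sqrt{2hK}}\delta.$$
Combining this with (20),
$$T\le K\log q+\frac{t_{\rm cov}}{1-\delta}+\Big(1+\frac1\delta\Big)\sqrt{2hK}.$$
For (a), take $\delta=1/2$ and use $h\le2K$. For (b), note that $\sqrt{hK}=o(T)$ and let $\delta\to0$ slowly.

**Transitive chains.** Since $m\le n$, we have $T\le M$. Let $A$ attain $M$, and take a maximal family of disjoint images of $A$ under the symmetry group. Suppose that it has $m$ members.

Every image of $A$ meets the union of this family. A uniformly random image meets it in $m|A|^2/n$ points on average. Hence $m\ge n/|A|^2$, and
$$M-T\le\frac{2\log|A|}{\lambda(A)}\le\frac{2\sqrt{|A|}}{\lambda(A)}\le2\sqrt{hK}.\qquad∎$$

## 6. Applications

### 6.1 Proof of Corollaries 3 and 4

For any chain, the definition of $T$ and Lemma 6(1) give
$$K\log q\le T\le K\log q+h\log n.\tag{21}$$
Now let $n\ge3$. At least $n/2$ points have $\pi(x)\le2/n$. For each of them, the test function $1-\mathbf 1_x$ gives $\lambda(\{x\})\le2/(n-2)$. Hence
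$$T\ge\tfrac12(n-2)\log(n/2).\tag{22}$$

For Corollary 3, Lemma 6(3) gives $n\,t_{\rm rel}/2\le K\le\beta n\,t_{\rm rel}$. Part (a) then follows from Theorems 1 and 2(a).

Oliveira and Peres [8, Theorem 1] proved that lazy simple random walk on such a graph satisfies
$$h\le20\beta n\sqrt{t_{\rm rel}+1}.$$
By (22) and $T\ge n\,t_{\rm rel}/3$, the quantity $T$ is at least a constant times $n\sqrt{t_{\rm rel}\log n}$. Since $t_{\rm rel}\ge1$, we get $h/T=O((\log n)^{-1/2})$. Part (b) follows from Theorems 1 and 2(c). If $t_{\rm rel}/\log^2n\to\infty$, then $h\log n=o(K)$, so (21) gives part (c).

For Corollary 4, (22) gives $h=o(T)$. By (21) and Lemma 6(3), $T\le n(T_{\rm rel}\log2+\kappa\log n)$. The standard spectral bound gives $t_{\rm unif}(\delta)\le\lceil T_{\rm rel}\log(n/\delta)\rceil=o(nT_{\rm rel})$. Now apply the general upper bound of Theorem 1 and (19), neither of which requires laziness. ∎

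### 6.2 The hypercube: proof of Corollary 5(a)

By Corollary 3(b), it suffices to evaluate $M$. The Walsh function indexed by $J\subseteq\{1,\dots,d\}$ is an eigenfunction of $I-P$ with eigenvalue $|J|/d$. Hence $t_{\rm rel}=d$, and (18) gives
$$h_x=\sum_{j=1}^d\binom dj\frac dj\sim2^{d+1}.$$
By Lemma 6(4), $1/\lambda(\{x\})\sim2^{d+1}$. So singletons give $M\ge(1-o(1))\,d2^d\log4$.

The half-cube $A=\{x:x_1=1\}$ has $\lambda(A)=1/(2d)$. With Lemma 6(3), this shows that $K=d2^d$. Hence $M\ge d2^d\log q$.

For the upper bound, write $r(A)=(\log n+|A|\log q)/\lambda(A)$.

*If $|A|\le\sqrt d$*, then monotonicity of $\lambda$ gives $r(A)\le(1+o(1))\,d2^d\log4$.

*If $|A|\ge d^2$*, then $r(A)\le(1+o(1))K\log q$.

*If $\sqrt d<|A|<d^2$*, let $f$ vanish on $A$. Expand $0=\langle f,\mathbf 1_A\rangle_\pi$ in the Walsh basis and apply Cauchy–Schwarz:
$$(\pi f)^2\pi(A)^2\le\mathcal E(f)\sum_{J\ne\emptyset}\frac d{|J|}\widehat{\mathbf 1_A}(J)^2.$$
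By Parseval, the terms with $|J|\ge d/4$ sum to at most $4\pi(A)$. By Hoeffding's inequality there are at most $2^de^{-d/8}$ other terms, and each is at most $d\,\pi(A)^2$. For large $d$ the whole sum is therefore at most
$$\pi(A)\big(4+d|A|e^{-d/8}\big)\le5\pi(A).$$
Since $\pi(f^2)=\operatorname{Var}_\pi f+(\pi f)^2$, we obtain
$$1/\lambda(A)\le d+5/\pi(A)\le6\cdot2^d/|A|.$$
Hence $r(A)\le6\cdot2^d(\sqrt d+\log q)=o(d2^d)$.

These three cases give $M\sim d2^d\log\max\{q,4\}$. ∎

For $q=2$, the $L^2$ cutoff thus occurs at time $(1+o(1))\,d2^d\log2$. This is also the location $t_{\rm cov}/2$ of the total variation cutoff found by Miller and Peres [7].

### 6.3 Tori: proof of Corollary 5(b)

Here $t_{\rm rel}\sim dL^2/\pi^2$, and
$$\mathcal E(f)=\frac1{4dL^d}\sum_x\sum_{i=1}^d\big(f(x+e_i)-f(x)\big)^2.$$
By Corollary 3, it suffices to show that $K/L^{d+2}\to4dk_d$. Let $Q_x=(x+[0,1)^d)/L$, and let $\delta>0$ be small.

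*Lower bound.* Let $F$ be a nonconstant Lipschitz function with $|\{F=0\}|>0$. Let $f(x)$ be the mean of $F_\delta=(|F|-\delta)_+$ over $Q_x$. For large $L$, the function $f$ vanishes at every $x$ whose cube meets $\{F=0\}$. There are at least $L^d|\{F=0\}|$ such points.

Jensen's inequality gives $4dL^2\mathcal E(f)\le\int|\nabla F|^2$, and the mean of $f^2$ tends to $\int F_\delta^2$. Let $L\to\infty$, then $\delta\to0$, and then optimize over $F$. This gives $\liminf K/L^{d+2}\ge4dk_d$.

*Upper bound.* Let $A$ attain $K$, and put $\alpha=|A|/L^d$ and $\lambda=\lambda(A)$. Lemma 6(3) gives $\lambda=|A|/K=O(\alpha L^{-2})$.

Let $F$ be the multilinear interpolation of the values $F(x/L)=\varphi_A(x)$. Let $F_0$ equal $\varphi_A(x)$ on $Q_x$. On each cube, $\partial_iF/L$ is a convex combination of the differences of $\varphi_A$ along the edges in direction $i$. Also $|F-F_0|$ is at most the sum of the absolute edge differences of that cube. Consequently
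$$\int|\nabla F|^2\le4dL^2\lambda,\qquad\int(F-F_0)^2\le C_d\lambda.$$

So $(F-\delta)_+$ vanishes on a set of measure at least $\alpha-C_d\lambda/\delta^2=(1-o(1))\alpha$. Its $L^2$ norm is at least $1-\delta-o(1)$. Using it as a test function,
$$k_d\ge\big((1-\delta)^2-o(1)\big)\frac{\alpha}{4dL^2\lambda}=\big((1-\delta)^2-o(1)\big)\frac K{4dL^{d+2}}.$$
Letting $L\to\infty$ and then $\delta\to0$ proves the convergence.

Finally, $K\le n\,t_{\rm rel}$ gives $k_d\le1/(4\pi^2)$. The test function $F(y)=\cos(3\pi y_1/2)\,\mathbf 1\{|y_1|\le1/3\}$ gives $k_d\ge4/(27\pi^2)$. ∎

### 6.4 Sharpness of Theorem 2(b)

On the hypercube, $K=d2^d$, and classically $t_{\rm cov}\sim d2^d\log4$ for the lazy walk. So $T\sim\max\{t_{\rm cov},K\log q\}$, and the lower bound is attained.

For the upper bound, divide $V$ into $m$ blocks of size $k=\lceil\log m\rceil$, and put $a=k^{-3}$. With probability $a$, the chain jumps to a uniform point of $V$. Otherwise it jumps to a uniform point of its current block.

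The nonzero eigenvalues of $I-P$ are $a$, with multiplicity $m-1$, and $1$, with multiplicity $n-m$. Hence $t_{\rm rel}=1/a$, and $h_x\sim m/a$ by (18). Each block $A$ has $\lambda(A)=a/m$. Using Lemma 6(3), we get
$$K=km/a,\qquad T\ge(m/a)\log m+K\log q,\qquad h=o(T).$$

A union bound with parts (1) and (4) of Lemma 6 gives $t_{\rm cov}\le(1+o(1))(m/a)\log m$. Comparison with Theorem 2(b) now shows that
$$t_{\rm cov}\sim K,\qquad T\sim t_{\rm cov}+K\log q.$$
Thus neither the maximum nor the sum can replace $T$ in Theorem 1.
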